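\documentclass[reqno,11pt]{amsart}
\usepackage[numbers]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist{leftmargin=2.2em}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title[The Volterra--Bergomi moment threshold]
{The Volterra--Bergomi Moment Threshold: A Short Proof by Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

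\begin{document}

\begin{abstract}
Bourdon and Jeannin proved that the asset price in a Gaussian Volterra--Bergomi model with correlation $\rho\in[-1,0)$ has a finite moment of every order $0<p<(1-\rho^2)^{-1}$. We give a short proof of this theorem under slightly weaker hypotheses. Tilting the probability by the $p$-th power of the stopped price yields an almost sure identity for the logarithm of the moment. Since the moment is a constant, it is enough to bound it on the event where the new Gaussian noise is small, and there a deterministic convexity estimate applies. The proof uses neither nonlinear Volterra equations nor Gaussian concentration inequalities. A second change of measure gives a short proof of their result that the critical moment is infinite in the rough Bergomi model.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

In the rough Bergomi model of \citet{BFG}, log-volatility is the convolution of a singular kernel with a Brownian noise, in line with the observations of \citet{GJR}. The volatility is then neither a Markov process nor a semimartingale, and the integrated variance has no positive exponential moment. Finite moments of order $p>1$ for the price can therefore only come from the negative correlation $\rho$ between price and volatility.

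\medskip

For Markovian lognormal volatility, the threshold between finite and infinite moments is $(1-\rho^2)^{-1}$; see \citet{Jourdain} and \citet{LM}. \citet{Gassiat} showed that rough Bergomi moments above this value are infinite, and asked for a converse. \citet[Theorem~1]{BJ} obtained the converse for a large class of kernels and volatility functions, and theirs is the only proof we know in this generality. They reduce the question to an exponential moment for a nonlinear Volterra equation with negative feedback. They prove that this equation has a unique global solution depending continuously on its input, and control the solution through a deterministic energy estimate. They then identify the Cameron--Martin space and the support of the noise, derive a tail bound from Borell's isoperimetric inequality, and integrate it. Related deterministic estimates have since been applied to the martingale property by \citet{GJJ}.

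\medskip

We keep the energy estimate and replace all the other steps by one computation. We stop the price at a time $\tau$ and tilt the probability by $S_\tau^p$ itself. The resulting Girsanov drift is not explicit, but the energy estimate holds for every drift, so there is no equation to solve. Comparing the two expressions for the density gives an almost sure formula for the number $\log\E[S_\tau^p]$. We may read this formula on any event whose probability is bounded below, and we choose the event where the new Volterra noise is uniformly small. Large values of the noise never have to be estimated.

\medskip

Several ingredients come from earlier work. The energy estimate, Lemma~\ref{lem:energy} below, is \cite[Lemma~B.2]{BJ}; we prove it in full, by a shortened form of their argument. The drift is that of \citet{Follmer}, and the expectation of our formula is the identity behind the variational representation of \citet{BD}, as explained by \citet{Lehec}. That representation was applied to price moments in \cite{Gassiat} and, for signature models, by \citet{AGS}. The idea of bounding an exponential moment through a single event of the tilted measure was used by \citet{HS} for the $\Phi^4_3$ measure. Our contribution is to apply this idea to F\"ollmer's identity on a small ball, which makes the theorem a direct consequence of the energy estimate.

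\subsection{The model and its critical exponent}

Fix $T,S_0,\nu>0$, $y_0\in\R$ and $\rho\in[-1,0)$, and put $\bar\rho:=\sqrt{1-\rho^2}$. Let $(B,B^\perp)$ be a standard planar Brownian motion with augmented filtration $(\mathcal F_t)$, and let $W:=\rho B+\bar\rho B^\perp$. Given a kernel $K$ and a function $\sigma$, the Gaussian Volterra--Bergomi model is
\begin{equation}\label{eq:model}
\forall t\in[0,T],\quad
\begin{cases}
G_t=\nu\int_0^tK(t-r)\dd B_r,\qquad Y_t=y_0+G_t,\qquad q_t=\sigma(t,Y_t),\\[1mm]
S_t=S_0\exp\left(\int_0^tq_r\dd W_r-\frac12\int_0^tq_r^2\dd r\right).
\end{cases}
\end{equation}
The symbol $*$ stands for convolution on $[0,T]$, of two functions or of a measure and a function. Recall that for $K,v\in L^2([0,T])$ the function $K*v$ is continuous and $\|K*v\|_\infty\le\|K\|_{L^2}\|v\|_{L^2}$.

\begin{assumption}\label{ass:kernel}
The kernel $K$ belongs to $L^2([0,T])$, and:
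\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:cont} the process $G$ has a continuous version, which we use throughout;
\item\label{it:res} $\cR*K=1$ on $(0,T]$ for a measure $\cR(\mathrm dr)=\ell_0\delta_0(\mathrm dr)+\ell(r)\dd r$ on $[0,T]$, where $\ell_0\ge0$ and $\ell$ is integrable, non-negative and non-increasing.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:vol}
The function $\sigma:[0,T]\times\R\to\R$ is continuous. There are a weight $m\in C^1([0,T])$ with $m_-:=\min m>0$ and a convex function $\cS\in C^2(\R;[0,\infty))$, with derivative $s:=\cS'$, such that:
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:growth} $s'\le C_s(1+|s|)$ for some constant $C_s$;
\item\label{it:rem} for each $\delta>0$, there is a constant $C_\delta$ with $|\sigma(t,x)-m(t)s(x)|\le\delta|s(x)|+C_\delta$ for all $(t,x)$;
\item\label{it:weight} either $m$ is non-increasing, or, for each $\delta>0$, there is a constant $C_\delta$ with $\cS\le\delta s^2+C_\delta$.
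\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:assumptions}
\begin{enumerate}
\item The hypotheses of \cite[Theorem~1]{BJ} imply ours. In place of Assumption~\ref{ass:kernel}\ref{it:cont}, that theorem requires
\[
\forall h\in[0,T],\quad
\int_0^hK(r)^2\dd r+\int_0^{T-h}|K(r+h)-K(r)|^2\dd r\le C_Kh^{2\gamma}
\]
for some $\gamma>0$. This gives $\E[|G_{t+h}-G_t|^2]\le\nu^2C_Kh^{2\gamma}$, so the Gaussian process $G$ has a continuous version by Kolmogorov's criterion. The other hypotheses are the same, except that we do not need $K$ to be non-negative or $\sigma$ to be locally Lipschitz.

\item The rough Bergomi model corresponds to
\begin{equation}\label{eq:rough}
\sigma(t,x)=m(t)e^x,\qquad K(t)=\frac{t^{H-\frac12}}{\Gamma(H+\frac12)},\qquad H\in\left(0,\tfrac12\right),
\end{equation}
with $m\in C^1([0,T];(0,\infty))$. Both assumptions hold, with $\cS(x)=e^x$, $\gamma=H$, $\ell_0=0$ and $\ell(r)=r^{-H-\frac12}/\Gamma(\frac12-H)$.
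\end{enumerate}
\end{remark}

Let $p_\rho:=(1-\rho^2)^{-1}$, with $p_{-1}:=\infty$. Our main purpose is to prove the following form of the theorem of Bourdon and Jeannin.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:kernel} and~\ref{ass:vol}, one has $\E[S_T^p]<\infty$ for all $\rho\in[-1,0)$ and $0<p<p_\rho$.
\end{theorem}

As a complement, we give a short proof of \cite[Theorem~2(iii)]{BJ}, in which an Ornstein--Uhlenbeck drift replaces the conditioning on a fine mesh and the Malliavin calculus used there.

\begin{theorem}\label{thm:critical}
In the rough Bergomi model \eqref{eq:rough} with $\rho\in(-1,0)$, one has $\E[S_T^{p_\rho}]=\infty$.
\end{theorem}

The two proofs are independent. Together with H\"older's inequality, they show that a positive moment in the rough Bergomi model is finite exactly when $p<p_\rho$. We do not revisit the other results of \cite{BJ}, which concern critical moments for smooth kernels and the rough Heston model.

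\section{Bounding the moment on a small ball: Proof of Theorem \ref{thm:main}}

We need one deterministic lemma, proved in Section~\ref{sec:energy}. It says that when the noise $g$ is small, a drift $v$ cannot be strongly negatively correlated with the volatility it produces.

\begin{lemma}\label{lem:energy}
Under Assumptions~\ref{ass:kernel} and~\ref{ass:vol}, for each $\varepsilon>0$ there are constants $\alpha,C>0$ with the following property. If $v\in L^2([0,T])$, $g\in C([0,T])$ and $\|g\|_\infty\le\alpha$, then $q_t:=\sigma\bigl(t,y_0+g_t+\nu(K*v)(t)\bigr)$ satisfies
\[
\forall\tau\in[0,T],\quad
-\int_0^\tau q_tv_t\dd t\le\varepsilon\int_0^\tau(q_t^2+v_t^2)\dd t+C.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $S_0=1$. Consider the two quadratic forms on $\R^3$
\[
\begin{aligned}
\Phi(q,v,w)&:=\tfrac12\left[p(1-p\bar\rho^2)q^2+v^2+(p\bar\rho q-w)^2\right],\\
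\Psi(q,v,w)&:=(p\rho q-v)^2+(p\bar\rho q-w)^2.
\end{aligned}
\]
The condition $0<p<p_\rho$ says exactly that $\Phi$ is positive definite. We can therefore fix $\varepsilon>0$ such that
\begin{equation}\label{eq:forms}
p\varepsilon(q^2+v^2)+\frac\varepsilon2\Psi\le\Phi\quad\text{on }\R^3.
\end{equation}
Let $\alpha$ and $C$ be the constants of Lemma~\ref{lem:energy} for this $\varepsilon$.

\medskip
\noindent\textbf{Step 1: an almost sure formula for the moment.}
Fix $n\ge2$, let $\tau:=\inf\{t:S_t\ge n\}\wedge T$, and set
\[
c:=\E[S_\tau^p]\in(0,\infty),\qquad Z_t:=c^{-1}\E[S_\tau^p\mid\mathcal F_t].
\]
Every square-integrable $(\mathcal F_t)$-martingale is a constant plus a stochastic integral with respect to $(B,B^\perp)$ \cite[Theorem~3.4.15]{KS}. In particular, the bounded martingale $Z$ is continuous, and it never vanishes because $Z_T>0$. Dividing its integrands by $Z$, we obtain progressively measurable processes $v,w$, with paths almost surely in $L^2([0,T])$, such that
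\[
Z_t=\exp\left(\int_0^tv_r\dd B_r+\int_0^tw_r\dd B_r^\perp-\frac12\int_0^t(v_r^2+w_r^2)\dd r\right).
\]
By Girsanov's theorem \cite[Theorem~3.5.1]{KS}, the processes $\widetilde B:=B-\int_0^\cdot v_r\dd r$ and $\widetilde B^\perp:=B^\perp-\int_0^\cdot w_r\dd r$ are independent Brownian motions under the equivalent probability $\Q:=Z_T\cdot\Prob$. Hence
\[
N_t:=\int_0^t(p\rho q_r-v_r)\dd\widetilde B_r+\int_0^t(p\bar\rho q_r-w_r)\dd\widetilde B_r^\perp
\]
is a $\Q$-local martingale, with $\langle N\rangle_t=\int_0^t\Psi(q_r,v_r,w_r)\dd r$. Since $Z_\tau=S_\tau^p/c$, we have, almost surely,
\begin{align}
\log c&=p\log S_\tau-\log Z_\tau\notag\\
&=\int_0^\tau(p\rho q_t-v_t)\dd B_t+\int_0^\tau(p\bar\rho q_t-w_t)\dd B_t^\perp
+\frac12\int_0^\tau(v_t^2+w_t^2-pq_t^2)\dd t\notag\\
&=N_\tau+p\rho\int_0^\tau q_tv_t\dd t-\int_0^\tau\Phi(q_t,v_t,w_t)\dd t.\label{eq:identity}
\end{align}

\medskip
\noindent\textbf{Step 2: reading the formula on a small ball.}
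The process $\widetilde G:=G-\nu K*v$ is continuous, and $\widetilde G_t=\nu\int_0^tK(t-r)\dd\widetilde B_r$ almost surely for each $t$. Its law under $\Q$ is thus the law of $G$ under $\Prob$. Consequently, the event $A:=\{\|\widetilde G\|_\infty\le\alpha\}$ has probability
\[
\Q(A)=\beta:=\Prob(\|G\|_\infty\le\alpha),
\]
which does not depend on $n$. A classical argument shows that $\beta>0$. By separability of $C([0,T])$, some ball of radius $\alpha/2$ contains $G$ with probability $\theta>0$. If $G'$ is an independent copy of $G$, then $(G-G')/\sqrt2$ has the law of $G$, so $\beta\ge\theta^2$.

Since $Y=y_0+\widetilde G+\nu K*v$, Lemma~\ref{lem:energy} applies path by path on $A$. As $-1\le\rho<0$, it gives
\[
p\rho\int_0^\tau q_tv_t\dd t\le p\varepsilon\int_0^\tau(q_t^2+v_t^2)\dd t+pC\quad\text{on }A.
\]
Inserting this bound in \eqref{eq:identity} and using \eqref{eq:forms}, we find
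\[
\log c\le pC+N_\tau-\frac\varepsilon2\langle N\rangle_\tau\quad\text{almost surely on }A.
\]
We multiply by $\varepsilon$, exponentiate and integrate over $A$. Because a positive local martingale is a supermartingale,
\[
c^\varepsilon\beta\le e^{\varepsilon pC}\,
\E^\Q\left[\exp\left(\varepsilon N_\tau-\frac{\varepsilon^2}2\langle N\rangle_\tau\right)\right]
\le e^{\varepsilon pC}.
\]
Thus $\E[S_\tau^p]\le e^{pC}\beta^{-1/\varepsilon}$ for every $n$. Almost surely, $\tau=T$ for all large $n$, and Fatou's lemma yields $\E[S_T^p]\le e^{pC}\beta^{-1/\varepsilon}<\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}\label{sec:energy}

The first step below is the classical convexity inequality for Volterra operators; see \citet[Chapter~18]{GLS} and, for the same computation with fractional kernels, \citet{Gomoyunov}. The other two steps absorb lower-order terms.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
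Replacing $(K,\cR)$ by $(\nu K,\cR/\nu)$, we may take $\nu=1$. Put $z:=y_0+K*v$, extended by $z_t:=y_0$ for $t<0$. Fix $\delta\in(0,m_-/2]$. We write $C_\delta$ for constants, not always the same, that do not depend on $v$, $g$ or $\tau$.

\medskip
\noindent\textbf{Step 1: convexity.}
Suppose first that $v\in C_c^\infty(0,T)$. Then $z$ is $C^1$ on $(-\infty,T]$, and $\cR*z'=\cR*K*v'=v$. Define
\[
V(t):=\int_{[0,T]}\cS(z_{t-r})\,\cR(\mathrm dr)\ge0.
\]
For fixed $t\in[0,T]$, the function $D(r):=\cS(z_{t-r})-\cS(z_t)-s(z_t)(z_{t-r}-z_t)$ is non-negative by convexity. Its derivative is $D'(r)=\bigl(s(z_t)-s(z_{t-r})\bigr)z'_{t-r}$, and $D(0)=D'(0)=0$. Since $\ell$ is non-increasing, each level set $\{\ell>\lambda\}$ is an interval, possibly empty, with endpoints $0$ and some $r_\lambda\in[0,T]$. Fubini's theorem now gives
\begin{equation}\label{eq:convexity}
s(z_t)v_t-V'(t)=\int_{[0,T]}D'(r)\,\cR(\mathrm dr)=\int_0^TD'(r)\ell(r)\dd r=\int_0^\infty D(r_\lambda)\dd\lambda\ge0.
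\end{equation}

\medskip
\noindent\textbf{Step 2: the time weight.}
Let $L:=\max_{[0,T]}(m')_+$ and $|\cR|:=\cR([0,T])$. We multiply \eqref{eq:convexity} by $m$, integrate by parts and use $V\ge0$ to get
\[
-\int_0^\tau m(t)s(z_t)v_t\dd t
\le m(0)V(0)+L\int_0^\tau V(t)\dd t
\le m(0)|\cR|\cS(y_0)+L|\cR|\int_{-T}^\tau\cS(z_t)\dd t.
\]
In both cases of Assumption~\ref{ass:vol}\ref{it:weight}, one has $L|\cR|\cS\le\delta s^2+C_\delta$. Therefore
\begin{equation}\label{eq:weighted}
-\int_0^\tau m(t)s(z_t)v_t\dd t\le\delta\int_0^\tau s(z_t)^2\dd t+C_\delta.
\end{equation}
The map $v\mapsto z$ is continuous from $L^2([0,T])$ to $C([0,T])$, so \eqref{eq:weighted} extends by density to all $v\in L^2([0,T])$.

\medskip
\noindent\textbf{Step 3: the small perturbation.}
By Assumption~\ref{ass:vol}\ref{it:growth} and Gr\"onwall's lemma,
\[
|s(z_t+g_t)-s(z_t)|\le(e^{C_s\alpha}-1)\bigl(1+|s(z_t)|\bigr).
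\]
Choose $\alpha>0$ such that $(\|m\|_\infty+\delta/2)(e^{C_s\alpha}-1)\le\delta/2$. Assumption~\ref{ass:vol}\ref{it:rem}, applied with $\delta/2$ at $x=z_t+g_t$, then yields
\begin{equation}\label{eq:compare}
|q_t-m(t)s(z_t)|\le\delta|s(z_t)|+C_\delta.
\end{equation}
Combining \eqref{eq:weighted} and \eqref{eq:compare} with Young's inequality, we obtain
\[
-\int_0^\tau q_tv_t\dd t\le2\delta\int_0^\tau s(z_t)^2\dd t+\delta\int_0^\tau v_t^2\dd t+C_\delta.
\]
Since $\delta\le m_-/2$, inequality \eqref{eq:compare} also gives $s(z_t)^2\le8m_-^{-2}q_t^2+C_\delta$. The lemma follows on taking $\delta:=\min\{m_-/2,\ \varepsilon,\ \varepsilon m_-^2/16\}$.
\end{proof}

\section{Explosion at the critical exponent: Proof of Theorem \ref{thm:critical}}

For a lower bound we are free to choose the drift. Fast mean reversion makes the drift negatively correlated with the volatility, the more so as the kernel is singular. This leaves room for a large deterministic push, which makes the volatility exponentially large at polynomial cost.

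\begin{proof}[Proof of Theorem \ref{thm:critical}]
Put $a:=-\rho p_\rho>0$ and $M:=\int_0^Tq_t\dd B_t$. Given $B$, the integral $\int_0^Tq_t\dd B_t^\perp$ is centred Gaussian with variance $\int_0^Tq_t^2\dd t$. Since $p_\rho^2\bar\rho^2=p_\rho$, it follows that $\E[S_T^{p_\rho}]=S_0^{p_\rho}\E[e^{-aM}]$.

\medskip
\noindent\textbf{Step 1: an Ornstein--Uhlenbeck drift.}
For $\lambda\ge2/T$, define
\[
R:=\frac\nu8K(1/\lambda),\qquad h:=R\,\mathbf 1_{[T/2,T]},\qquad
U_t:=B_t-\int_0^th_r\dd r,\qquad v:=h-\lambda U.
\]
The process $|v_t|$ is bounded by a constant times $1+|B_t|$. By Bene\v s' criterion \cite[Corollary~3.5.16]{KS}, this makes $Z:=\exp(\int_0^\cdot v_r\dd B_r-\frac12\int_0^\cdot v_r^2\dd r)$ a martingale. Under $\Q:=Z_T\cdot\Prob$, the process $\widetilde B:=B-\int_0^\cdot v_r\dd r$ is a Brownian motion, and
\[
\mathrm dU_t=-\lambda U_t\dd t+\mathrm d\widetilde B_t,\qquad
Y_t=y_0+\nu(K*h)(t)+\nu\int_0^tK(t-r)\dd U_r.
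\]
Thus $(Y_t,v_t)$ is Gaussian under $\Q$, with mean and covariance bounded in $t$. In particular, the integrals of $q$ and $v$ with respect to $\widetilde B$ are centred, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log\E[e^{-aM}]\ge\E^\Q[-aM-\log Z_T]
=-a\int_0^T\E^\Q[q_tv_t]\dd t-\frac12\int_0^T\E^\Q[v_t^2]\dd t.
\end{equation}

\medskip
\noindent\textbf{Step 2: the gain exceeds the cost.}
The process $U$ is centred under $\Q$, with $\E^\Q[U_rU_t]=\lambda^{-1}e^{-\lambda t}\sinh(\lambda r)$ for $r\le t$. Hence
\[
\E^\Q\left[U_t\int_0^tf(r)\dd U_r\right]=\int_0^tf(r)e^{-\lambda t}\cosh(\lambda r)\dd r
\]
for step functions $f$, and by density for all $f\in L^2([0,t])$. Taking $f=K(t-\cdot)$, we find
\[
\kappa_t:=\lambda\,\E^\Q[U_tY_t]\ge\frac\nu2\int_0^tK(r)\lambda e^{-\lambda r}\dd r\ge0.
\]
For $t\ge T/2\ge1/\lambda$, the monotonicity of $K$ gives $\kappa_t\ge\frac\nu2(1-e^{-1})K(1/\lambda)\ge2R$. So $\kappa\ge2h$ on $[0,T]$. By Gaussian integration by parts and Jensen's inequality,
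\[
-\E^\Q[q_tv_t]=(\kappa_t-h_t)\,\E^\Q[q_t]\ge h_t\,m_-e^{y_0+\nu(K*h)(t)}\ge0.
\]
On $[3T/4,T]$ one has $\nu K*h\ge bR$, where $b:=\nu\int_0^{T/4}K(r)\dd r>0$. Moreover, $\E^\Q[v_t^2]\le h_t^2+\lambda/2$. Therefore \eqref{eq:jensen} yields
\[
\log\E[e^{-aM}]\ge\frac T4\left(a\,m_-R\,e^{y_0+bR}-R^2-\lambda\right).
\]
Since $R$ is a positive constant times $\lambda^{\frac12-H}$, letting $\lambda\to\infty$ shows that $\E[e^{-aM}]=\infty$.
\end{proof}

\section{Conclusion}

The subcritical moment bound follows from a convexity inequality and one change of measure, and $p_\rho$ appears as the exponent at which the quadratic form $\Phi$ stops being positive definite. The resolvent $\cR$ and the convex function $\cS$ enter only through Lemma~\ref{lem:energy}. Theorem~\ref{thm:main} therefore holds for any square-integrable kernel and continuous volatility function for which $G$ is continuous and the conclusion of that lemma is valid. Extending it to further models is thus a deterministic problem.

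\end{document}
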